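\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcounter{itemcounter}
\newenvironment{items}{
   \begin{list}{\alph{itemcounter})}
   {\usecounter{itemcounter}\setlength{\topsep}{3pt}
   \setlength{\leftmargin}{2em}\setlength{\itemsep}{0pt}
   \setlength{\labelwidth}{2em}}}{\end{list}}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BO}{\mathbb{B}_{\mathcal{O}}}
\newcommand{\h}{^{\rm hom}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\BT}{BT}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\maxdeg}{maxdeg}

\begin{document}

\title{Deforming Border Bases by Comparing Coefficients}
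\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kreuzer and Robbiano proved that, for an order ideal with a maxdeg border,
the homogeneous border basis scheme is an affine space whose lines through
the origin give flat deformations to the border term ideal. We derive this
theorem, for all positive weights and all base fields, from a single
comparison of coefficients. No product of matrices is computed, no
S-polynomial is reduced, and no criterion for border bases is quoted.
The same starting lemma gives short proofs of their other two theorems,
on the deformation to the degree form ideal and on the universal family.
\end{abstract}

\maketitle

\section{Introduction}

Consider a polynomial ring $P=K[x_1,\dots,x_n]$ over a field~$K$ and an
order ideal $\OO=\{t_1,\dots,t_\mu\}$ with border
$\partial\OO=\{b_1,\dots,b_\nu\}$. If the terms of~$\OO$ give a $K$-basis
of~$P/I$, then the ideal~$I$ contains unique polynomials
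$g_j=b_j-\sum_i c_{ij}t_i$ with $c_{ij}\in K$. They make up its
{\it $\OO$-border basis}. In~\cite{KR}, Kreuzer and Robbiano asked
whether such an ideal can be deformed flatly to the {\it border term ideal}
$\BT_\OO=(b_1,\dots,b_\nu)$. They proved three theorems, in which~$W$
denotes a row of positive weights for the indeterminates.

\begin{items}
\item[(1)] If $\deg_W(g_j)=\deg_W(b_j)$ for all~$j$, the border basis
deforms to one of the degree form ideal of~$I$, and there is a
converse (\cite{KR}, Thm.~2.4).

\item[(2)] The universal family over the border basis scheme is free with
basis~$\OO$ (\cite{KR}, Thm.~3.4).

\item[(3)] If $\OO$ has a {\it $\maxdeg_W$ border}, i.e.\ if
$\deg_W(t_i)\le\deg_W(b_j)$ for all $i,j$, then the generic homogeneous
multiplication matrices commute, the homogeneous border basis scheme is an
affine space, and each of its $K$-rational points deforms
to~$\BT_\OO$ (\cite{KR}, Thm.~5.3).
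\end{items}

We regard~(3) as the main theorem. It is the one which reaches the border
term ideal, and (2) was already known (see~\cite{GLS} and~\cite{Hu1}).
For later developments concerning maxdeg borders, see~\cite{KLR},
\cite{KR3}, and Section~6 of the survey~\cite{R}.

The proof of~(3) in~\cite{KR} determines the entries of a product of two
multiplication matrices by a case analysis. Flatness is then obtained
from~(2), whose proof uses a field extension, Nakayama's lemma, and the
commuting matrices criterion (\cite{KR2}, Thm.~6.4.30). For a related
class of ideals, Huibregtse~\cite{Hu2} verifies the border basis property
by reducing the S-polynomials of neighbors, again case by case.

Here the logic runs in the opposite direction. We prove freeness first,
and the matrices then commute because they represent multiplications in a
commutative ring. Section~\ref{sec:ring} contains the elementary lemma
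which reduces everything to showing that an ideal meets the span of~$\OO$
in zero. In Section~\ref{sec:hom} we check this in the setting of~(3).
The reason is that, up to the top degree of~$\OO$, the ideal contains
nothing but linear combinations of the~$g_j$, and such a combination is
determined by its border coefficients. These two sections form a complete
proof of the main theorem. Sections~\ref{sec:df} and~\ref{sec:univ}
apply the lemma to~(1) and~(2). No outside result is used in any proof.

The ingredients have a history. The lemma is a form of the standard
rewriting of polynomials modulo a prebasis (see~\cite{M} and~\cite{KR2},
Section~6.4). The fact that every space of forms of degree~$d$ becomes an
ideal after adding all forms of higher degree underlies Iarrobino's
examples in~\cite{I}, which \cite{KR} recovers as an application of~(3).
The point of this note is that, when it is used over a ring of parameters,
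this idea proves all of~(3). Our comparison is with the arguments
of~\cite{KR} and~\cite{Hu2}; we have not checked the proofs in Section~6
of~\cite{R}. The idea in Section~\ref{sec:univ} is Mourrain's~\cite{M},
and there we claim only to shorten the proof in~\cite{KR}.

\begin{flushright}
\small\it Simplify, simplify.\\
\rm (Henry David Thoreau)
\end{flushright}

\section{Border Prebases over a Ring}\label{sec:ring}

Throughout, $\OO=\{t_1,\dots,t_\mu\}$ is an {\it order ideal}, that is, a
finite non-empty set of terms in $x_1,\dots,x_n$ containing all divisors
of its elements. In particular, we have $1\in\OO$. Its {\it border} is
$\partial\OO=(x_1\OO\cup\dots\cup x_n\OO)\setminus\OO=\{b_1,\dots,b_\nu\}$.
Given a commutative ring~$R$, we put $Q=R[x_1,\dots,x_n]$ and write
$\langle\OO\rangle_R$ for the free $R$-submodule of~$Q$ spanned by~$\OO$.

\begin{definition}
An {\it $\OO$-border prebasis} over~$R$ is a set $G=\{g_1,\dots,g_\nu\}$
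of polynomials $g_j=b_j-\sum_{i=1}^\mu c_{ij}t_i$ with $c_{ij}\in R$.

\begin{items}
\item We call~$G$ an {\it $\OO$-border basis} of an ideal $J\subseteq Q$ if
$G\subseteq J$ and $Q=J\oplus\langle\OO\rangle_R$. The second condition
says that the residue classes of~$\OO$ are an $R$-basis of~$Q/J$.

\item The {\it formal multiplication matrices} $\A_1,\dots,\A_n$ of~$G$,
viewed as $R$-linear endomorphisms of $\langle\OO\rangle_R$, are
given on the terms $t\in\OO$ by
$$
\A_k(t)=\begin{cases}
x_kt & \text{if } x_kt\in\OO,\\
b_j-g_j & \text{if } x_kt=b_j.
\end{cases}
$$
\end{items}
\end{definition}

By this definition and by linearity, we have
\begin{equation}\tag{$*$}\label{eq:cong}
x_k\,m\equiv\A_k(m)\pmod{(G)}\qquad\text{for all } m\in\langle\OO\rangle_R .
\end{equation}

\begin{lemma}\label{lem}
Let $G$ be an $\OO$-border prebasis over~$R$, and let $J\supseteq G$ be an
ideal of~$Q$ with $J\cap\langle\OO\rangle_R=0$. Then $J=(G)$, the set~$G$
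is an $\OO$-border basis of~$J$, and $\A_1,\dots,\A_n$ commute.
\end{lemma}

\begin{proof}
The $R$-module $(G)+\langle\OO\rangle_R$ contains~$1$, and
by~\eqref{eq:cong} it is closed under multiplication by every~$x_k$. So it
equals~$Q$. Since $(G)\subseteq J$ and $J\cap\langle\OO\rangle_R=0$, we get
$J=(G)$ and $Q=J\oplus\langle\OO\rangle_R$. Now~\eqref{eq:cong} says
that~$\A_k$ represents multiplication by~$x_k$ in the commutative
ring~$Q/J$.
\end{proof}

\section{The Homogeneous Border Basis Scheme}\label{sec:hom}

Fix a row $W=(w_1\;\cdots\;w_n)$ of positive integers, and grade~$Q$ by
$\deg_W(x_k)=w_k$, with~$R$ in degree zero. Let
$d=\max\{\deg_W(t)\mid t\in\OO\}$. Thus $\OO$ has a $\maxdeg_W$ border
exactly when $\deg_W(b_j)\ge d$ for all~$j$.

\begin{proposition}\label{prop}
If $\OO$ has a $\maxdeg_W$ border, every $\OO$-border prebasis~$G$ over~$R$
which consists of homogeneous polynomials is an $\OO$-border basis
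of~$(G)$, and its formal multiplication matrices commute.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem}, it suffices to show that a polynomial
$f=\sum_j h_jg_j$ with $h_j\in Q$ is zero if it lies in
$\langle\OO\rangle_R$. Let $a_j\in R$ be the constant coefficient of~$h_j$.
As $g_j$ is homogeneous of degree $\ge d$, all terms of $(h_j-a_j)g_j$ have
degree $>d$, while $f$ has no such terms. Discarding the terms of degree
$>d$, we find
$$
f=\sum_{\deg_W(b_j)\le d} a_j\,g_j .
$$
For each~$j$ in this sum, the coefficient of~$b_j$ is~$a_j$ on the right
and~$0$ on the left. Hence $f=0$.
\end{proof}

The main theorem is this proposition for two choices of~$R$. To state it,
we recall the objects introduced in~\cite{KR}, Section~5.

\begin{definition}
Let $K$ be a field, let $c_{ij}$ be indeterminates for $1\le i\le\mu$ and
$1\le j\le\nu$, and let $C_0=\{c_{ij}\mid\deg_W(t_i)=\deg_W(b_j)\}$.

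\begin{items}
\item The polynomials $b_j-\sum_{\{i\,\mid\, c_{ij}\in C_0\}}c_{ij}t_i$ form
the {\it generic homogeneous $\OO$-border prebasis} over~$K[C_0]$. Its
formal multiplication matrices~$\A_k$ are the {\it generic homogeneous
multiplication matrices}.

\item The {\it homogeneous $\OO$-border basis scheme} $\BO\h$ is the
subscheme of the linear space
$\operatorname{Spec}K[C_0]\subseteq\mathbb{A}^{\mu\nu}$ defined by the
entries of all commutators $\A_k\A_\ell-\A_\ell\A_k$.
\end{items}
\end{definition}

\begin{theorem}{\bf (The Maxdeg Theorem)}\label{main}\\
Let $\OO$ have a $\maxdeg_W$ border, and let $r$ and~$s$ be the numbers of
terms of degree~$d$ in~$\OO$ and in~$\partial\OO$, respectively.

\begin{items}
\item The generic homogeneous multiplication matrices commute pairwise.

\item The scheme $\BO\h$ equals the linear space
$\operatorname{Spec}K[C_0]$, which has dimension~$rs$.

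\item Let $I\subset P$ be a homogeneous ideal with an $\OO$-border basis
given by $g_j=b_j-\sum_i\gamma_{ij}t_i$, and let $J\subset P[z]$ be
generated by the polynomials $b_j-z\sum_i\gamma_{ij}t_i$. Then $\OO$ is a
$K[z]$-basis of $P[z]/J$. In particular, $K[z]\to P[z]/J$ is a flat family.
We have $J|_{z\mapsto1}=I$ and $J|_{z\mapsto0}=\BT_\OO$.
\end{items}
\end{theorem}

\begin{proof}
Claim~a) is Proposition~\ref{prop} for $R=K[C_0]$.

By~a), the defining ideal of $\BO\h$ in $K[C_0]$ is zero. Since
$\deg_W(t_i)\le d\le\deg_W(b_j)$, we have $c_{ij}\in C_0$ precisely when
both degrees equal~$d$. So $\#C_0=rs$, which proves~b).

In~c), the homogeneous components of~$g_j$ of degree different from
$\deg_W(b_j)$ lie in $I\cap\langle\OO\rangle_K=0$. Therefore $g_j$ is
homogeneous, and Proposition~\ref{prop} applies to the given generators
of~$J$, with $R=K[z]$. For $z=0$ these generators become the~$b_j$. For
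$z=1$ they become the~$g_j$, which generate~$I$ by Lemma~\ref{lem}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop} uses only that $\deg_W(x_kb_j)>d$ for
all $j,k$. So the theorem remains true under this weaker hypothesis, with
$\#C_0$ in place of~$rs$. For instance, it applies to $W=(2\;3)$ and
$\OO=\{1,x,y,x^2,xy,x^3,x^2y\}$, although there we have
$\deg_W(y^2)=6<7=d$.
\end{remark}

The next example shows what goes wrong when a proper multiple of a border
term has small degree.

\begin{example}
Take $W=(1\;1)$ and $\OO=\{1,x,x^2\}$ in $K[x,y]$. The prebasis
$G=\{y-x,\,xy,\,x^2y,\,x^3\}$ is homogeneous. It is not a border basis,
because $x^2=xy-x(y-x)$ lies in $(G)\cap\langle\OO\rangle_K$.
\end{example}

\section{Deformation to the Border Term Ideal}\label{sec:df}

To pass from homogeneous ideals to arbitrary ones, we prove theorem~(1)
of the introduction. For $f\in P\setminus\{0\}$, the {\it degree form}
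$\DF_W(f)$ is the homogeneous component of~$f$ of highest degree. We write
$f\h$ for the homogenization of~$f$ in $\overline{P}=P[x_0]$, where $x_0$ has
degree~$1$. Given an ideal $I\subset P$, the ideals $\DF_W(I)$ and $I\h$ are
generated by the polynomials $\DF_W(f)$ and $f\h$, respectively, with
$f\in I\setminus\{0\}$.

\begin{theorem}{\bf (Passing to Degree Forms)}\label{df}\\
For a zero-dimensional ideal $I\subset P$, the following are equivalent.

\begin{items}
\item There is an $\OO$-border basis $\{g_1,\dots,g_\nu\}$ of~$I$ with
$b_j\in\Supp(\DF_W(g_j))$, i.e.\ with $\deg_W(g_j)=\deg_W(b_j)$, for all~$j$.

\item There is an $\OO$-border basis of $\DF_W(I)$.
\end{items}

\noindent In this case the polynomials $\DF_W(g_j)$ form the $\OO$-border
basis of $\DF_W(I)$, and $\overline{P}/I\h$ is a free $K[x_0]$-module with
basis~$\OO$. Its fiber at $x_0=0$ is $P/\DF_W(I)$, and its fiber at every
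$c\in K\setminus\{0\}$ is isomorphic to~$P/I$.
\end{theorem}

\begin{proof}
Assume~a). The degree condition means that the $g_j\h$ form an $\OO$-border
prebasis over $R=K[x_0]$. A homogeneous element of
$I\h\cap\langle\OO\rangle_R$ dehomogenizes to an element of
$I\cap\langle\OO\rangle_K=0$, so it is zero. This intersection is graded,
and hence it vanishes. By Lemma~\ref{lem}, the $g_j\h$ are an $\OO$-border
basis of~$I\h$, which gives the freeness.

Setting $x_0=0$ turns each $f\h$ into $\DF_W(f)$. Thus the fiber at~$0$ is
$P/\DF_W(I)$. It inherits the basis~$\OO$, so the prebasis formed by the
$\DF_W(g_j)$ is a border basis of $\DF_W(I)$, and b) holds. The statement
about $c\ne0$ follows from
$f\h(c,c^{w_1}x_1,\dots,c^{w_n}x_n)=c^{\deg_W(f)}f$.

Now assume~b), so that $P=\DF_W(I)\oplus\langle\OO\rangle_K$ is a direct sum
of graded subspaces. A non-zero element of $I\cap\langle\OO\rangle_K$ would
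have its degree form in both summands. Hence
$I\cap\langle\OO\rangle_K=0$.

Next, let $f\in P$ have degree~$e$. We can write
$\DF_W(f)=m+\sum_i u_i\DF_W(f_i)$ with $m\in\langle\OO\rangle_K$,
$f_i\in I$, and homogeneous $u_i\in P$, where all summands are homogeneous
of degree~$e$. Then $f-m-\sum_i u_if_i$ is zero or has degree $<e$.
By induction on~$e$, the polynomial~$f$ is congruent modulo~$I$ to a linear
combination of terms of~$\OO$ of degree $\le e$. Taking $f=b_j$, we obtain a
prebasis in~$I$ with $\deg_W(g_j)=\deg_W(b_j)$. It is a border basis of~$I$
by Lemma~\ref{lem}.
\end{proof}

\begin{corollary}
If $\OO$ has a $\maxdeg_W$ border, every ideal $I\subset P$ with an
$\OO$-border basis is joined to $\BT_\OO$ by a chain of two flat families
over the affine line, both of which are free with basis~$\OO$.
\end{corollary}

\begin{proof}
The degree condition in Theorem~\ref{df}.a holds automatically, so $I$
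deforms to $\DF_W(I)$. To this ideal we apply Theorem~\ref{main}.c.
\end{proof}

\section{The Universal Border Basis Family}\label{sec:univ}

Although it was not needed above, theorem~(2) of the introduction is a
third instance of the lemma. The evaluation map $f\mapsto f(\A)(1)$ used
below comes from~\cite{M} and also appears in~\cite{GLS} and~\cite{KR}.

\begin{definition}
Let $G$ be the prebasis $g_j=b_j-\sum_i c_{ij}t_i$ in which all
$\mu\nu$ coefficients are indeterminates. Let $B_\OO$ be the quotient of
$K[c_{11},\dots,c_{\mu\nu}]$ by the entries of the commutators of the
formal multiplication matrices of~$G$. Then
$\BO=\operatorname{Spec}B_\OO$ is the {\it $\OO$-border basis scheme}, and
$B_\OO\to U_\OO=B_\OO[x_1,\dots,x_n]/(G)$ is its {\it universal family}.
\end{definition}

\begin{theorem}{\bf (Freeness of the Universal Family)}\\
If the formal multiplication matrices of an $\OO$-border prebasis~$G$ over
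a commutative ring~$R$ commute, then $G$ is an $\OO$-border basis of~$(G)$.
In particular, $U_\OO$ is free over~$B_\OO$ with basis~$\OO$, and therefore
flat.
\end{theorem}

\begin{proof}
Since the matrices commute, we can define an $R$-linear map
$\theta\colon Q\to\langle\OO\rangle_R$ by
$\theta(f)=f(\A_1,\dots,\A_n)(1)$. It satisfies
$\theta(x_kf)=\A_k(\theta(f))$, so its kernel~$J$ is an ideal.

We have $\theta(1)=1$, and $\A_k(t)=x_kt$ whenever $x_kt\in\OO$. Induction
on the degree shows that $\theta$ fixes every term of~$\OO$. So it fixes
$\langle\OO\rangle_R$ pointwise, and $J\cap\langle\OO\rangle_R=0$.
For $b_j=x_kt$ with $t\in\OO$, we get
$\theta(b_j)=\A_k(t)=b_j-g_j=\theta(b_j-g_j)$, that is, $g_j\in J$.
Now Lemma~\ref{lem} applies. The last claim is the case $R=B_\OO$.
\end{proof}

\end{document}
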